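\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\K}{{\mathcal K}}
\newcommand{\Sc}{{\mathfrak S}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\res}{\upharpoonright}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}

\numberwithin{equation}{section}

\begin{document}
\title{Dual Ramsey theorem for classes of structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graham and Rothschild dualized Ramsey's theorem, and Solecki, using Galois connections, dualized Leeb's Ramsey theorem for trees.
We show that these results are instances of a general principle. A class of finite relational structures with a distinguished
partial order, or an amalgamation class of trees with additional relations, satisfies the dual Ramsey theorem if and only if it is a Ramsey class
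whose points can be duplicated upwards. We obtain dual Ramsey theorems for partial orders, for all ordered relational Ramsey classes
with strong amalgamation, and, by the same method, for semilattices.
\end{abstract}

\maketitle

\section{Introduction}

Structural Ramsey theory extends Ramsey's theorem from linear orders to other classes of finite structures. Many such Ramsey classes
are now known \cite{HN}, and their study is closely tied to topological dynamics \cite{KPT}. A different extension of Ramsey's theorem is
the dual theorem of Graham and Rothschild \cite{GR71}, in which surjections are colored in place of embeddings.

Solecki \cite{So} found a way to dualize a structural Ramsey theorem. He observed that the surjections of Graham and Rothschild form Galois connections, in the sense of
Ore \cite{Ore}, with embeddings of linear orders. He then proved a Ramsey theorem for the surjections that form Galois connections with embeddings of ordered trees, and he suggested
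that the link between duality and Galois connections deserves further study. His definition makes sense for any class of structures that carry a partial order,
and it always gives a statement that implies the usual Ramsey property. This raises the question of which Ramsey theorems have a dual.

We answer this question for all classes of relational structures and for all amalgamation classes of trees with additional relations. There is exactly one obstruction.
The dual Ramsey theorem holds if and only if the class is Ramsey and each point, other than the root and the points immediately above it, can be doubled by a point lying above it.
Under this last condition, the dual Ramsey degree of every structure equals its usual Ramsey degree. The theorems of \cite{GR71} and \cite{So} are two
special cases. Others are dual versions of the Ramsey theorems for partial orders, for graphs with forbidden cliques, and for metric spaces.
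The method also applies to semilattices. For languages with arbitrary function symbols we obtain only a sufficient condition, and an example
shows that the criterion above cannot hold there unchanged.

Several earlier results combine duality with structure. Pr\"omel \cite{Pr}, Frankl, Graham and R\"odl \cite{FGR}, and Solecki \cite{So10} proved induced versions of the
Graham--Rothschild theorem. These are the closest relatives of our theorem when the partial order is linear, and we claim no novelty for
the case of linearly ordered graphs and hypergraphs. Ma\v{s}ulovi\'c \cite{Ma} treated surjections that preserve relations, and Todorcevic and Tyros \cite{TT} treated variable
words indexed by homogeneous trees. Each of these results concerns particular families of structures. Here the Ramsey class is arbitrary, and nothing is used about the way in which its
Ramsey property was proved.

Section~\ref{S:thm} contains the definitions, the main result, Theorem~\ref{T:main}, and its consequences. In Section~\ref{S:tools}, we isolate
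the two properties of a class that the proof uses and verify them in the cases of interest. Section~\ref{S:proof} contains the proof; its main step is
Lemma~\ref{L:step}.

\section{The theorem and its context}\label{S:thm}

\subsection{Structures and classes}

All structures are finite. Their language contains a binary relation symbol $\sqsubseteq$ and a constant $0$, and in each structure $\sqsubseteq$ is a partial
order whose least element is $0$. We call $0$ the {\em root} and write $\sqsubset$ for the strict order. Words such as above, minimal, and chain refer to $\sqsubseteq$. We put
\[
\up b=\{z\mid b\sqsubseteq z\}\quad\hbox{and}\quad \down b=\{z\mid z\sqsubseteq b\}.
\]
A point $b$ is {\em high} if $0\sqsubset a\sqsubset b$ for some $a$. Embeddings and substructures are understood as in model theory, so embeddings preserve the root.
An {\em up-set} of a partial order is a subset that is closed upwards, and {\em down-sets} are defined similarly.

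By a {\em class} we mean a class $\K$ of such structures, in a fixed language, that is closed under isomorphisms and substructures. It has {\em amalgamation} if for all
embeddings $e_j\colon A\to B_j$, $j=1,2$, between its members there are $C\in\K$ and embeddings $d_j\colon B_j\to C$ with $d_1e_1=d_2e_2$. It has
{\em strong amalgamation} if, in addition, the ranges of $d_1$ and $d_2$ can be made to meet only in $d_1e_1(A)$.

A class is {\em relational} if all symbols of its language other than $0$ are relation symbols. It is {\em arboreal} if it has amalgamation, its language consists of
$0$, relation symbols, and one binary function symbol $\wedge$, and in each of its members the sets $\down b$ are chains and $x\wedge y$ is the greatest lower bound of $x$ and $y$.
Recall that a Ramsey class in which any two members embed into a third one has amalgamation \cite{Ne05}.

\subsection{Rigid surjections}

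For ordered trees, the next definition is the one given in \cite{So}.

\begin{definition}
A function $f\colon T\to S$ between structures is a {\em rigid surjection} if there is an embedding $e\colon S\to T$ such that
\[
f(e(s))=s \hbox{ for } s\in S\quad\hbox{and}\quad e(f(t))\sqsubseteq t \hbox{ for } t\in T.
\]
\end{definition}

The point $e(s)$ is the least element of $f^{-1}(s)$, so $e$ is determined by $f$. It is called the {\em injection} of $f$. If $f\colon T\to S$ and $g\colon U\to T$ are rigid surjections
with injections $d$ and $e$, then $fg$ is a rigid surjection with injection $ed$. Every embedding $e\colon S\to T$ is the injection of the rigid surjection
\[
e^-\colon T\to S
\]
that equals $e^{-1}$ on $e(S)$ and $0$ elsewhere.

\subsection{The main theorem}

Let $\K$ be a class and let $S\in \K$. The {\em Ramsey degree} $\deg(S)$ is the least positive integer $n$ with the following property: for all $T\in\K$ and $r>0$ there is $U\in\K$ such that for
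each $r$-coloring of the embeddings $S\to U$ there is an embedding $e\colon T\to U$ for which
\[
\{ed\mid d\colon S\to T\hbox{ an embedding}\}
\]
gets at most $n$ colors. The {\em dual Ramsey degree} $\deg^*(S)$ is the least positive integer $n$ with the following property: for all $T\in \K$ and $r>0$ there is $U\in\K$ such that for each $r$-coloring
of the rigid surjections $U\to S$ there is a rigid surjection $g\colon U\to T$ for which
\[
\{fg\mid f\colon T\to S\hbox{ a rigid surjection}\}
\]
gets at most $n$ colors. A degree is infinite if there is no such $n$. The class has the {\em Ramsey property} if all its Ramsey degrees are $1$, and the {\em dual Ramsey property} if all its dual Ramsey
degrees are $1$.

\begin{definition}
A class $\K$ has the {\em lifting property} if, whenever $B\in\K$, $b\in B$ is high, and $B\setminus\{b\}$ is a substructure, there are $C\in\K$ and embeddings
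$\sigma,\tau\colon B\to C$ that agree on $B\setminus\{b\}$ and satisfy $\sigma(b)\sqsubset\tau(b)$.
\end{definition}

\begin{theorem}\label{T:main}
Let $\K$ be a relational or an arboreal class.
\begin{enumerate}
\item[(i)] $\K$ has the dual Ramsey property if and only if it has the Ramsey property and the lifting property.
\item[(ii)] If $\K$ has the lifting property, then $\deg^*(S)=\deg(S)$ for each $S\in\K$.
\item[(iii)] If $\K$ has strong amalgamation and does not have the lifting property, then $\deg^*(S)$ is infinite for some $S\in\K$.
\end{enumerate}
\end{theorem}

\subsection{Consequences of Theorem~\ref{T:main}}

We begin with Galois connections between arbitrary partial orders. An {\em ordered poset} is a partial order $\sqsubseteq$ with a least element, together with a linear order $\leq$ extending $\sqsubseteq$.

\begin{corollary}
The class of ordered posets has the dual Ramsey property.
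\end{corollary}

\begin{proof}
Finite partial orders with linear extensions have the Ramsey property \cite{NR84}, \cite{PTW}, and adjoining a root does not affect it. To lift $b$, add a point $b'\sqsupset b$ that is related to all other points as $b$ is,
and put it directly after $b$ in the linear order.
\end{proof}

Next, let $\mathcal C$ be a hereditary class of finite linearly ordered relational structures. For $S,U\in\mathcal C$, let $R(U,S)$ be the set of all surjections
$f\colon \{0\}\cup U\to\{0\}\cup S$ such that $f(0)=0$ and $s\mapsto\min f^{-1}(s)$ is an embedding of $S$ into $U$. Here $0$ is a new point.

\begin{corollary}\label{C:sap}
Assume that $\mathcal C$ has the Ramsey property and strong amalgamation. For $S,T\in\mathcal C$ and $r>0$ there is $U\in\mathcal C$ such that for each $r$-coloring of
$R(U,S)$ there is $g\in R(U,T)$ for which $\{fg\mid f\in R(T,S)\}$ is monochromatic.
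\end{corollary}

\begin{proof}
Adjoin $0$ as a least element to each structure, and let $\sqsubseteq$ be the linear order. The rigid surjections are then the elements of the sets $R(U,S)$.
A strong amalgam of two copies of $B$ over $B\setminus\{b\}$ contains two distinct copies of $b$, and one of them lies above the other. So the lifting property holds.
\end{proof}

For the class of linear orders, Corollary~\ref{C:sap} is the Graham--Rothschild theorem. The corollary also applies to ordered graphs omitting a given clique \cite{NR77}, to ordered metric
spaces \cite{Ne07}, and to the relational Ramsey classes with strong amalgamation constructed in \cite{HN}.

Ordered trees, taken with $\wedge$ and with their lexicographic order, have the Ramsey property by Leeb's theorem; see \cite{GR75}. Any two of them embed into the tree obtained by identifying their roots,
so they form an arboreal class. If $B\setminus\{b\}$ is closed under $\wedge$, then $b$ has at most one immediate successor, and $b$ is lifted by inserting a new point directly above it.
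Thus, Theorem~\ref{T:main} contains the main theorem of \cite{So}. Our proof does not use that theorem.

An {\em ordered semilattice} is an ordered poset in which any two points have a greatest lower bound, with $\wedge$ included in the language. This class is neither relational nor arboreal, but
our proof covers it as well.

\begin{theorem}\label{T:semi}
The class of ordered semilattices has the dual Ramsey property.
\end{theorem}

\subsection{Other function symbols}

Theorem~\ref{T:main}(i) fails for some classes with function symbols. Finite Boolean algebras with their natural linear orders have the Ramsey property; see \cite{GR71}, \cite{KPT}. Let $\sqsubseteq$ be the Boolean
order. The lifting property holds vacuously. We show that the dual Ramsey property fails.

Let $S$ have three atoms $p,q,s$, and let $T$ arise from $S$ by splitting $s$ into two atoms $s'$ and $s''$. Put $b=p\vee s'$, so that $\neg b=q\vee s''$. For a rigid surjection $f\colon U\to S$, let $N(f)$ be the number of $u\in U$ with
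$f(u)=p$ and $f(\neg u)=q$. For $x,y\in\{0,1\}$, let $f_{xy}\colon T\to S$ be the identity on $S$, send $b$ to $p$ if $x=1$, send $\neg b$ to $q$ if $y=1$, and send all remaining points to $0$.
If $g\colon U\to T$ is a rigid surjection with injection $e$, then
\[
N(f_{11}g)-N(f_{10}g)-N(f_{01}g)+N(f_{00}g)
\]
is the number of $u$ with $g(u)=b$ and $g(\neg u)=\neg b$. Such a $u$ satisfies $e(b)\sqsubseteq u$ and $\neg e(b)\sqsubseteq\neg u$, so $u=e(b)$ is the only one. Hence the parity of $N(f_{xy}g)$ is not constant.

\section{The tools: splittings and the Hales--Jewett theorem}\label{S:tools}

\subsection{Splittings}

We consider two conditions on a class $\K$. The first one says that new points are generated only as infima.
\begin{enumerate}
\item[{\bf (I)}] If $B\in \K$ and $b\neq0$ belongs to the substructure generated by $X\subseteq B$, then $b$ is the greatest lower bound in $B$ of $X\cap\up b$.
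\end{enumerate}
The second one says that a point can be stretched into a chain, provided that some of the points above it are allowed to move with it.
\begin{enumerate}
\item[{\bf (S)}] If $A$ is a substructure of $B\in\K$, $b\in B\setminus A$ is high, and $m>0$, then there are $M\subseteq B$, $C\in\K$, and embeddings $\sigma_1,\dots,\sigma_m\colon B\to C$ such that
\begin{enumerate}
\item[(S1)] $M$ is a down-set of $\up b$ with $b\in M$ and $M\cap A=\emptyset$, and $\sigma_1,\dots,\sigma_m$ agree on $B\setminus M$;
\item[(S2)] $\sigma_1(b)\sqsubset\sigma_2(b)\sqsubset\dots\sqsubset\sigma_m(b)$;
\item[(S3)] if $z,z'\in M$, $s\neq t$, and $\sigma_s(z)\sqsubseteq\sigma_t(z')$, then $z=b$ and $s<t$.
\end{enumerate}
\end{enumerate}

The following proposition carries the weight of the paper. It does not assume the Ramsey property. For linear orders, statements of this type go back to Voigt \cite{Vo} and to Carlson and Simpson \cite{CS}.

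\begin{proposition}\label{P:fiber}
Let $\K$ satisfy {\rm (I)} and {\rm (S)}. For $S,B\in\K$ and $r>0$ there is $U\in\K$ with the following property. For each $r$-coloring of the rigid surjections $U\to S$ there is a rigid surjection
$g\colon U\to B$ such that, for rigid surjections $f\colon B\to S$, the color of $fg$ depends only on the injection of $f$.
\end{proposition}

\subsection{Classes with splittings}

Condition (I) is clear for relational classes, for arboreal classes, and for ordered semilattices. We check (S).

\begin{lemma}\label{L:lift}
A relational or arboreal class with the lifting property satisfies {\rm (S)}.
\end{lemma}

\begin{proof}
In the relational case, take $M=\{b\}$, so that (S3) follows from (S2). For $m=1$ use the identity map. Given $\sigma_1,\dots,\sigma_m\colon B\to C$, apply the lifting property to $C$ and the high point $\sigma_m(b)$, obtaining
$\sigma$ and $\tau$. The embeddings $\sigma\sigma_1,\dots,\sigma\sigma_m,\tau\sigma_m$ work for $m+1$.

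Assume now that the class is arboreal. If $b$ is maximal, put $M=\{b\}$. Otherwise, since $A$ is closed under $\wedge$ and omits $b$, there is an immediate successor $w$ of $b$ with $A\cap\up b\subseteq\up w$; put
$M=\up b\setminus\up w$. Both $D=B\setminus M$ and $B_0=D\cup\{b\}$ are substructures, and $b$ is high in $B_0$. Let $\sigma,\tau$ be given by the lifting property for $B_0$ and $b$.

We claim that there are embeddings $\rho_1,\dots,\rho_m$ of $B_0$ into a member of $\K$ that agree on $D$ and satisfy $\rho_1(b)\sqsubset\dots\sqsubset\rho_m(b)$. Indeed, if $\rho_1,\dots,\rho_t$ have been found, amalgamate
$\rho_t$ with $\sigma$, and let $\rho_{t+1}$ be the map induced by $\tau$. Using amalgamation $m$ more times, extend each $\rho_t$ to an embedding $\sigma_t$ of $B$, all with values in one $C\in\K$. Then (S1) and (S2) hold, and so does (S3)
if $b$ is maximal.

If $b$ is not maximal, let $w'$ be the common value of the $\sigma_t(w)$. For $z\in M$ we have $z\wedge w=b$, and so
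\begin{equation}\label{E:meet}
\sigma_t(z)\wedge w'=\sigma_t(b).
\end{equation}
Suppose that $\sigma_s(z)\sqsubseteq\sigma_t(z')$ with $z,z'\in M$ and $s\neq t$. By \eqref{E:meet}, $s<t$. The points $\sigma_s(z)$ and $\sigma_t(b)$ both lie below $\sigma_t(z')$, so they are comparable.
If $\sigma_t(b)\sqsubseteq\sigma_s(z)$, then \eqref{E:meet} gives $\sigma_t(b)\sqsubseteq\sigma_s(b)$, which is false. Hence $\sigma_s(z)\sqsubseteq\sigma_t(b)\sqsubseteq w'$, and $z=b$ by \eqref{E:meet}.
\end{proof}

\begin{lemma}\label{L:semi}
The class of ordered semilattices satisfies {\rm (S)}.
\end{lemma}

\begin{proof}
If $A\cap\up b$ is non-empty, let $w$ be its meet and put $F=\up w$; note that $w\in A$, so $b\sqsubset w$. Otherwise put $F=\emptyset$. Let $M=\up b\setminus F$ and $E(z)=\down z\cap (M\setminus\{b\})$.
Write $[t]=\{1,\dots,t\}$. We define $\sigma_t(z)$ as a subset of the disjoint union of $B$, $[m]$, and $B\times[m]$:
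\[
\sigma_t(z)=\begin{cases}
\down z,&\hbox{if }z\notin\up b;\\
\down z\cup[t]\cup(E(z)\times\{t\}),&\hbox{if }z\in M;\\
\down z\cup[m]\cup(E(z)\times[m]),&\hbox{if }z\in F.
\end{cases}
\]
Each of the sets $\up b$ and $F$ contains $z\wedge z'$ precisely when it contains both $z$ and $z'$. It follows that $\sigma_t(z\wedge z')=\sigma_t(z)\cap\sigma_t(z')$, and $\sigma_t$ is clearly injective.
Let $C$ be the closure of $\bigcup_t\sigma_t(B)$ under intersections, partially ordered by inclusion. Its least element is $\sigma_t(0)$. Conditions (S1) and (S2) are clear. For (S3), note that if $z\in M\setminus\{b\}$, then
$(z,s)$ belongs to $\sigma_s(z)$ and not to $\sigma_t(z')$, while for $z=b$ the inclusion forces $[s]\subseteq[t]$.

Finally, order the sets $\sigma_t(z)$ first by the position of $z$ in the linear order of $B$ and then by $t$. This is a linear extension of inclusion on $\bigcup_t\sigma_t(B)$. A linear extension of a subposet always extends to
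a linear extension of the whole poset. With such an order on $C$, each $\sigma_t$ is an embedding.
\end{proof}

\subsection{The pigeonhole lemma}

The only Ramsey theoretic result used in the proof of Proposition~\ref{P:fiber} is the Hales--Jewett theorem \cite{HJ}.

\begin{lemma}\label{L:HJ}
For each finite non-empty set $L$ and $q>0$ there is $m>0$ with the following property. For each $q$-coloring of $L^m$ there are a non-empty $J\subseteq\{1,\dots,m\}$ and $v_s\in L$, for $s\notin J$, such that the words
$v^a$, $a\in L$, all have the same color, where $v^a_s=a$ for $s\in J$ and $v^a_s=v_s$ for $s\notin J$.
\end{lemma}

\section{The proof of Theorem~\ref{T:main}}\label{S:proof}

Proposition~\ref{P:fiber} is proved in Sections~\ref{Su:sch}--\ref{Su:term}, and Theorems~\ref{T:main} and \ref{T:semi} are deduced from it in Section~\ref{Su:end}.

We have to make a color independent of the value of a rigid surjection at a point $b$ outside the range of its injection. If that range is a given substructure $A$, one can stretch $b$ into a chain over $A$ and apply the Hales--Jewett
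theorem along the chain. The use of such chains is taken from \cite{So}. The difficulty is that all substructures $A$ must be served at once, and stretching $b$ over one of them multiplies the others. As in the partite construction \cite{NR89},
we pass through a sequence of larger and larger structures. We keep a record of the work that remains to be done, and we show that the process stops.

Until the end of Section~\ref{Su:term}, we fix a class $\K$ satisfying (I) and (S), and a number of colors $r$.

\subsection{Retractions and schemes}\label{Su:sch}

A {\em retraction} of $B\in\K$ onto a substructure $A$ is a function $f\colon B\to A$ such that $f\res A$ is the identity and $f(z)\sqsubseteq z$ for all $z$. By a {\em coloring of $B$} we mean an $r$-coloring of the set of all
retractions of $B$ onto its substructures. Let $g\colon C\to B$ be a rigid surjection with injection $e$. If $f$ is a retraction of $B$ onto $A$, then $efg$ is a retraction of $C$ onto $e(A)$. So a coloring $\chi$ of $C$ induces a coloring $g^*\chi$ of $B$ by
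\[
(g^*\chi)(f)=\chi(efg).
\]
Note that $(gh)^*\chi=g^*(h^*\chi)$.

Suppose that a set $P\subseteq B$ with $0\in P$ is given. A retraction is {\em supported by} $P$ if it is equal to $0$ outside $P$. Let $A\subseteq P$ be a substructure and let $Y\subseteq P\setminus A$. A coloring {\em ignores $Y$ over $A$} if it gives the
same color to any two retractions onto $A$ that are supported by $P$ and agree outside $Y$. The values of a retraction at different points of $P\setminus A$ can be changed independently. Therefore, a coloring ignores $Y$ over $A$ if and only if it ignores each
point of $Y$ over $A$.

A {\em scheme} is a tuple
\[
\Sc=\bigl(B,P,Z,(A_i,Y_i,k_i)_{i\in I}\bigr),
\]
where $B\in\K$, $0\in P\subseteq B$, $I$ is a finite, possibly empty, set, the $k_i$ are positive integers, and the following conditions hold.
\begin{enumerate}
\item[(a)] $Z$ is an up-set of $P$, $A_i\subseteq P$ is a substructure of $B$, $Y_i\subseteq P\setminus(Z\cup A_i)$, and $Y_i\cup Z$ is an up-set of $P$. All points of $Z$ and of the sets $Y_i$ are high in $B$.
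\item[(b)] If $c\in Y_i$ and $k=k_i$ for some $i$, then the set
\[
X(c,k)=\bigcup\{A_j\cap\up c\mid j\in I,\ k_j=k,\ c\in Y_j\}
\]
has a lower bound $w\in B$ with $w\not\sqsubseteq c$. We call such a $w$ a {\em witness}.
\end{enumerate}
Condition (b) will allow us to treat all $A_j$ with the same value of $k_j$ in one step. We put $Y=\bigcup_iY_i$. The {\em order} of $c\in P$ is
\[
o(c)=\max\{k_i\mid c\in Y_i\},
\]
with $o(c)=0$ for $c\notin Y$. When several schemes are present, their components carry the same decorations as their names.

A coloring of $B$ {\em settles} $\Sc$ if it ignores $Z\setminus A$ over every substructure $A\subseteq P$, and ignores $Y_i$ over $A_i$ for every $i\in I$. The scheme $\Sc$ {\em reduces} to a scheme $\Sc'$ if for each coloring $\chi$ of $B'$ that settles $\Sc'$
there is a rigid surjection $g\colon B'\to B$ such that $g^*\chi$ settles $\Sc$. This relation is reflexive and transitive.

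For $R\subseteq P$, we say that $\Sc$ reduces to $\Sc'$ {\em at} $R$ if it reduces to $\Sc'$ and there is a map $\pi\colon P'\to P$, called the {\em projection}, such that
\begin{enumerate}
\item[(R1)] $\pi$ is order preserving, and if $c\sqsubset c'$ and $\pi(c)=\pi(c')$, then $\pi(c)\in R$;
\item[(R2)] each point of $P\setminus\bigcup_{b\in R}\up b$ has at most one preimage under $\pi$;
\item[(R3)] $Z'=\pi^{-1}(Z)$, and $o'(c)\leq o(\pi(c))$ for all $c\in P'$.
\end{enumerate}
A reduction at $R$ is also a reduction at any larger set. The following lemma is immediate from (R1)--(R3).

\begin{lemma}\label{L:comp}
If $\Sc$ reduces to $\Sc'$ at $R$ with projection $\pi$, and $\Sc'$ reduces to $\Sc''$ at a subset of $\pi^{-1}(R)$ with projection $\pi'$, then $\Sc$ reduces to $\Sc''$ at $R$ with projection $\pi\pi'$.
\end{lemma}

\subsection{Lowering the order of a point}\label{Su:step}

\begin{lemma}\label{L:step}
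Let $\Sc$ be a scheme and let $b$ be a minimal point of $Y$. Then $\Sc$ reduces at $\{b\}$ to a scheme $\Sc^+$, with a projection $\pi$ such that $o^+(c)<o(b)$ for all $c\in\pi^{-1}(b)$.
\end{lemma}

\begin{proof}
Since $Z$ is an up-set and $b\notin Z$, the point $b$ is minimal in $Y\cup Z$. Put
\[
k=o(b),\qquad I_0=\{i\in I\mid k_i=k,\ b\in Y_i\},\qquad L=\{a\in P\mid a\sqsubset b\}.
\]
Note that $0\in L$. Let $A_0$ be the substructure generated by $X(b,k)$. By (b) and (I), $b\notin A_0$. Let $m$ be given by Lemma~\ref{L:HJ} for $L$ and $q=r^N$, where $N$ is the number of retractions of $B$.
Apply (S) to $A_0$, $b$, and $m$, obtaining $M$, $C$, and $\sigma_1,\dots,\sigma_m$. Write $b_s=\sigma_s(b)$. Since $M\subseteq\up b$ and $M\cap A_0=\emptyset$, we have
\begin{equation}\label{E:fix}
L\cap M=\emptyset\quad\hbox{and}\quad A_i\cap M=\emptyset\ \hbox{ for } i\in I_0.
\end{equation}

\smallskip
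\noindent{\em Step 1. The definition of $\Sc^+$.}
Observe that
\begin{equation}\label{E:proj}
\sigma_s(z)\sqsubseteq\sigma_t(z')\ \Longrightarrow\ z\sqsubseteq z'.
\end{equation}
Indeed, if $s=t$ or if one of $z,z'$ lies outside $M$, then both points are images under a single embedding. In the remaining case, $z=b\sqsubseteq z'$ by (S3).
Let $P^+=\bigcup_t\sigma_t(P)$. By \eqref{E:proj}, the formula $\pi(\sigma_t(z))=z$ defines an order preserving map $\pi\colon P^+\to P$. It satisfies (R1) and (R2) with $R=\{b\}$, by (S3) and (S1), respectively.
We have $\pi^{-1}(b)=\{b_1,\dots,b_m\}$.

The scheme $\Sc^+$ consists of $C$, $P^+$, $Z^+=\pi^{-1}(Z)$, and the following family indexed by $I\times\{1,\dots,m\}$:
\[
A^+_{i,t}=\sigma_t(A_i),\qquad k^+_{i,t}=k_i,\qquad
Y^+_{i,t}=\begin{cases}
\pi^{-1}(Y_i)\setminus\{b_1,\dots,b_m\},&\hbox{if }i\in I_0;\\
\pi^{-1}(Y_i)\setminus\{b_s\mid s<t\},&\hbox{if }i\notin I_0.
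\end{cases}
\]
Condition (R3) is clear. If $b_s\in Y^+_{i,t}$, then $b\in Y_i$ and $i\notin I_0$, so $k_i<k$. Thus, $o^+(b_s)<o(b)$.

\smallskip
\noindent{\em Step 2. $\Sc^+$ is a scheme.}
The sets $Z^+$ and $\pi^{-1}(Y_i\cup Z)$ are up-sets of $P^+$. By the minimality of $b$, the only points of the latter set that can lie below $b_s$ are $b_1,\dots,b_s$. So removing an initial segment of the chain $b_1,\dots,b_m$ leaves an up-set.
The rest of (a) is clear.

To check (b), let $c\in Y^+_{j,u}$ for some $(j,u)$, and let $l=k_j$. Put $z=\pi(c)$. Then $z\in Y_j$, so $X=X(z,l)$ has a witness $w\not\sqsubseteq z$. Each point of $X^+(c,l)$ has the form $\sigma_t(y)$, where
\[
y\in A_i,\quad k_i=l,\quad c\in Y^+_{i,t},\quad\hbox{and}\quad c\sqsubseteq\sigma_t(y)
\]
for some $i$. By \eqref{E:proj}, $y\in X$.

Assume first that $z\in M$, and write $c=\sigma_s(z)$. If $y\in M$ and $t\neq s$, then (S3) gives $c=b_s$ and $s<t$, contradicting $c\in Y^+_{i,t}$. So in all cases $\sigma_t(y)=\sigma_s(y)$, and $\sigma_s(w)$ is a witness for $X^+(c,l)$.

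Assume now that $z\notin M$, so $c=\sigma_1(z)$. If $w\notin M$ or $X\cap M=\emptyset$, then $\sigma_1(w)$ is a witness. Otherwise, $z$ lies below a point of $M$. As $M$ is a down-set of $\up b$ and $z\notin M$, we get $b\not\sqsubseteq z$, that is, $b_1\not\sqsubseteq c$.
On the other hand, $b\sqsubseteq w\sqsubseteq y$ for all $y\in X$, so $b_1\sqsubseteq b_t\sqsubseteq\sigma_t(y)$. Hence $b_1$ is a witness.

\smallskip
\noindent{\em Step 3. The rigid surjection.}
Let $\chi$ be a coloring of $C$ that settles $\Sc^+$. Let $H$ be the set of all retractions of $B$ that are supported by $P$ and are onto $A_i$ for some $i\in I_0$. For $h\in H$ with range $A_i$ and for $v\in L^m$, define $F_{h,v}\colon C\to\sigma_1(A_i)$ by
\[
F_{h,v}(\sigma_1(z))=\sigma_1(h(z))\ \hbox{ for } z\in B\setminus M,\qquad F_{h,v}(b_s)=\sigma_1(h(v_s)),
\]
and by letting it be $0$ at all other points. By \eqref{E:fix}, $\sigma_1(h(v_s))\sqsubseteq\sigma_1(v_s)=\sigma_s(v_s)\sqsubseteq b_s$, and $F_{h,v}$ is a retraction onto $\sigma_1(A_i)$. It is supported by $P^+$, and it depends on $h$ only through $h\res(B\setminus M)$.

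Color $v\in L^m$ by the tuple $(\chi(F_{h,v}))_{h\in H}$. Lemma~\ref{L:HJ} gives $J$ and $v_s$, $s\notin J$, such that
\begin{equation}\label{E:line}
\hbox{for each } h\in H,\ \hbox{ the color } \chi(F_{h,v^a}) \hbox{ does not depend on } a\in L.
\end{equation}
Let $t=\min J$. Define $g\colon C\to B$ by
\[
g(\sigma_t(z))=z\ \hbox{ for } z\in B,\qquad g(b_s)=\begin{cases}b,&\hbox{if }s\in J;\\ v_s,&\hbox{if }s\notin J,\end{cases}
\]
and by letting it be $0$ at all other points. This is a rigid surjection with injection $\sigma_t$, because $b_t\sqsubseteq b_s$ for $s\in J$, and $\sigma_t(v_s)=\sigma_s(v_s)\sqsubseteq b_s$ for $s\notin J$.

\smallskip
\noindent{\em Step 4. $g^*\chi$ settles $\Sc$.}
Let $f$ be a retraction of $B$ onto $A\subseteq P$ that is supported by $P$. Then $\bar f=\sigma_tfg$ is a retraction onto $\sigma_t(A)$ supported by $P^+$. Changing $f$ at one point $z\notin A$ changes $\bar f$ only on $g^{-1}(z)$. The set $Y\cup Z$ is disjoint from $L$, so
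\[
g^{-1}(z)=\{\sigma_t(z)\}\ \hbox{ for } z\in(Y\cup Z)\setminus\{b\},\qquad g^{-1}(b)=\{b_s\mid s\in J\}.
\]
If $z\in Z\setminus A$, then $g^{-1}(z)\subseteq Z^+\setminus\sigma_t(A)$, so $g^*\chi$ ignores $z$ over $A$. If $z\in Y_i$ and either $z\neq b$ or $i\notin I_0$, then $g^{-1}(z)\subseteq Y^+_{i,t}$, so $g^*\chi$ ignores $z$ over $A_i$.

It remains to see that $g^*\chi$ ignores $b$ over $A_i$ for $i\in I_0$. Let $f$ be as above with $A=A_i$, so $f\in H$. Put $a=f(b)$. Then $a\in L$ and $f(a)=a$. By \eqref{E:fix}, $\sigma_t$ and $\sigma_1$ agree on $A_i$, and the definitions show that
$\bar f$ and $F_{f,v^a}$ can differ only at points $\sigma_t(z)$ with $z\in(M\cap P)\setminus\{b\}$. Such a $z$ lies above $b\in Y_i$, so $z\in Y_i\cup Z$ by (a), and $z\notin A_i$ by \eqref{E:fix}. Hence
\[
\sigma_t(z)\in Y^+_{i,t}\cup\bigl(Z^+\setminus\sigma_t(A_i)\bigr),
\]
and $\chi$ ignores this set over $\sigma_t(A_i)$. Therefore $\chi(\bar f)=\chi(F_{f,v^a})$. Changing $f$ at $b$ changes $a$ but not the assignment $v\mapsto F_{f,v}$. By \eqref{E:line}, it does not change the color.
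\end{proof}

\subsection{Termination}\label{Su:term}

For a finite partial order $R$, let $h(R)$ be the largest size of a chain in $R$. Call a point of $R$ {\em deep} if it is the least element of a chain of size $h(R)$, and let $n(R)$ be the number of deep points. Deep points are minimal. We put
$h(\emptyset)=n(\emptyset)=0$. Tuples of integers are compared lexicographically.

\begin{lemma}\label{L:deep}
Let $R$, $R'$ be finite partial orders and let $b$ be a deep point of $R$. Suppose that $\pi\colon R'\to R\setminus\{b\}$ is strictly increasing and that each point of $R\setminus\up b$ has at most one preimage. Then $(h(R'),n(R'))<(h(R),n(R))$.
\end{lemma}

\begin{proof}
Clearly $h(R')\leq h(R)$. If equality holds, then $\pi$ maps deep points of $R'$ to deep points of $R$ other than $b$. These are not above $b$, so each of them has at most one preimage.
\end{proof}

\begin{lemma}\label{L:elim}
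Let $\Sc$ be a scheme and let $R$ be a down-set of $Y$. Then $\Sc$ reduces at $R$ to a scheme $\Sc'$, with a projection $\pi$ such that $Y'\cap\pi^{-1}(R)=\emptyset$.
\end{lemma}

\begin{proof}
If $R$ is empty, take $\Sc'=\Sc$. Otherwise, let $k$ be the largest order of a point of $R$. We argue by induction on $(k,h(R),n(R))$, for all schemes at once.

Let $b$ be a deep point of $R$. It is minimal in $Y$. Lemma~\ref{L:step} reduces $\Sc$ at $\{b\}$ to a scheme $\Sc^1$, with projection $\pi_1$. By (R1) and (R3), the set $R^1=Y^1\cap\pi_1^{-1}(b)$ is a down-set of $Y^1$. Its points have orders smaller than $k$, so
the inductive assumption applies to $\Sc^1$ and $R^1$. Using Lemma~\ref{L:comp} and (R3), we obtain a reduction of $\Sc$ at $\{b\}$ to a scheme $\Sc^2$, with a projection $\pi_2$ such that $Y^2\cap\pi_2^{-1}(b)=\emptyset$.

The set $R^2=Y^2\cap\pi_2^{-1}(R)$ is a down-set of $Y^2$, and its points have orders at most $k$. By (R1) and (R2), the map $\pi_2\colon R^2\to R\setminus\{b\}$ satisfies the assumptions of Lemma~\ref{L:deep}. So the inductive assumption applies to $\Sc^2$ and $R^2$.
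Composing the two reductions by Lemma~\ref{L:comp}, and using (R3) once more, we get $\Sc'$.
\end{proof}

\begin{lemma}\label{L:all}
Every scheme with $I=\emptyset$ reduces to a scheme with $I=\emptyset$ and $Z=\emptyset$.
\end{lemma}

\begin{proof}
Let $\Sc$ be given by $B$, $P$, and $Z\neq\emptyset$. We use induction on $(h(Z),n(Z))$. Let $b$ be a deep point of $Z$, and let $A_1,\dots,A_p$ list the substructures of $B$ contained in $P\setminus\{b\}$.

Apply (S) to $A_1$ and $b$ with $m=2$, and identify $B$ with $\sigma_1(B)$. In the resulting extension of $B$, the point $\sigma_2(b)$ is strictly above $b$ and is a lower bound of $A_1\cap\up b$. Repeating this for $A_2,\dots,A_p$, we get $B^0\in\K$ that contains $B$ as a substructure and is such that
\[
\Sc^0=\bigl(B^0,P,Z\setminus\{b\},(A_i,\{b\},i)_{1\leq i\leq p}\bigr)
\]
is a scheme. If $e\colon B\to B^0$ is the inclusion, then the rigid surjection $e^-$ shows that $\Sc$ reduces to $\Sc^0$.

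Apply Lemma~\ref{L:elim} to $\Sc^0$ and $R=Y^0\subseteq\{b\}$, obtaining $\Sc'$ and $\pi$. By (R3), $Y'$ is empty, so we may discard the indexed family of $\Sc'$. Also $Z'=\pi^{-1}(Z\setminus\{b\})$. By (R1) and (R2), Lemma~\ref{L:deep} applies to $\pi\colon Z'\to Z\setminus\{b\}$, and so the inductive assumption applies to $\Sc'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:fiber}]
Let $S$, $B$, and a number of colors $r_0$ be given. We use the results above with $r=r_0^{|{\rm Aut}(S)|}$. Consider the scheme on $B$ in which $P=B$, $Z$ is the set of all high points, and $I=\emptyset$. By Lemma~\ref{L:all}, it reduces to a scheme on some $U\in\K$ that is settled by every coloring.
A retraction of $B$ onto $A$ is equal to $0$ at every point outside $A$ that is not high. So for each coloring $\chi$ of $U$ there is a rigid surjection $g\colon U\to B$ such that $g^*\chi$ depends only on the range of a retraction.

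Let $\gamma$ be an $r_0$-coloring of the rigid surjections $U\to S$. For each substructure $A$ of $U$ isomorphic to $S$, fix an isomorphism $\iota_A\colon A\to S$. Color a retraction $F$ of $U$ onto such an $A$ by
\[
\chi(F)=\bigl(\gamma(\theta\iota_AF)\bigr)_{\theta\in{\rm Aut}(S)},
\]
and color the other retractions arbitrarily. Take $g$ as above, and let $e$ be its injection. Suppose that $f,f'\colon B\to S$ are rigid surjections with the same injection $d$. Then $df$ and $df'$ are retractions with the same range, so $\chi(edfg)=\chi(edf'g)$.
For $A=ed(S)$, there is $\theta\in {\rm Aut}(S)$ with $\theta\iota_A=(ed)^{-1}$. Comparing the $\theta$-th coordinates gives $\gamma(fg)=\gamma(f'g)$.
\end{proof}

\subsection{Passage from Proposition~\ref{P:fiber} to the main theorem}\label{Su:end}

\begin{lemma}\label{L:deg}
In every class, $\deg(S)\leq\deg^*(S)$. In a class satisfying {\rm (I)} and {\rm (S)}, $\deg(S)=\deg^*(S)$.
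\end{lemma}

\begin{proof}
The inequality is obtained as for trees in \cite{So}. Given a coloring of the embeddings $S\to U$, color each rigid surjection $U\to S$ by the color of its injection. If $g\colon U\to T$ has injection $e$, then each embedding $ed$, with $d\colon S\to T$, is the injection of $d^-g$.

Assume now (I) and (S), and let $n=\deg(S)$ be finite. Given $T$ and $r$, choose $B$ as in the definition of $\deg(S)$, and then choose $U$ for $S$, $B$, and $r$ by Proposition~\ref{P:fiber}. Given an $r$-coloring of the rigid surjections $U\to S$, take $g\colon U\to B$ as in that proposition.
Color an embedding $d\colon S\to B$ by the common color of all $fg$, where $f$ has injection $d$. There is an embedding $e\colon T\to B$ such that the embeddings $ed'$, with $d'\colon S\to T$, get at most $n$ colors. If $f\colon T\to S$ is a rigid surjection with injection $d'$, then $fe^-$ has injection $ed'$.
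Hence the maps $f(e^-g)$ get at most $n$ colors.
\end{proof}

\begin{lemma}\label{L:count}
Suppose that the lifting property of $\K$ fails for $B$ and $b$, and put $A=B\setminus\{b\}$. Let $T\in\K$ contain $A$ as a substructure, and let $b_1,\dots,b_n\in T$ be distinct points such that each ${\rm id}_A\cup\{(b,b_j)\}$ is an embedding of $B$ into $T$. Then $\deg^*(A)>n$.
\end{lemma}

\begin{proof}
Fix $a\in A$ with $0\sqsubset a\sqsubset b$, and let $U\in\K$. For a rigid surjection $f\colon U\to A$ with injection $d$, let $N(f)$ be the number of $u\in U$ such that $f(u)=a$ and $d\cup\{(b,u)\}$ is an embedding of $B$ into $U$. Color $f$ by $N(f)$ modulo $n+1$.

For $0\leq j\leq n$, let $f_j\colon T\to A$ be the retraction that sends $b_1,\dots,b_j$ to $a$ and all other points outside $A$ to $0$. Let $g\colon U\to T$ be a rigid surjection with injection $e$. All the maps $f_jg$ have injection $e\res A$. So $N(f_jg)-N(f_{j-1}g)$ is the number of $u\in g^{-1}(b_j)$ for which
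$(e\res A)\cup\{(b,u)\}$ is an embedding. The point $u=e(b_j)$ has this property. Any other such $u$ would be strictly above $e(b_j)$ and would give a lifting of $b$. The difference is therefore $1$, and $f_0g,\dots,f_ng$ get $n+1$ distinct colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Point (ii) follows from Lemmas~\ref{L:lift} and \ref{L:deg}, and it gives the sufficiency in (i). Conversely, the dual Ramsey property implies the Ramsey property by Lemma~\ref{L:deg}, and it implies the lifting property by Lemma~\ref{L:count} with $T=B$ and $n=1$.
If $\K$ has strong amalgamation, then a structure $T$ as in Lemma~\ref{L:count} exists for every $n$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:semi}]
By Lemmas~\ref{L:semi} and \ref{L:deg}, it is enough to know that ordered semilattices have the Ramsey property. Soki\'c \cite{Sk} proved this for embeddings that preserve $\wedge$ and $\leq$ but need not preserve the root. Let $V$ be given by his theorem for $S$, $T$, and $r$.
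Form $U$ from disjoint copies of the semilattices $\up v$, $v\in V$, by identifying their least elements, and place the copies one after another in the linear order. An embedding $d\colon S\to V$ in the weaker sense is a root preserving embedding into the copy of $\up d(0)$ in $U$.
So an $r$-coloring of the embeddings $S\to U$ induces a coloring of the weaker embeddings $S\to V$. If $e\colon T\to V$ is monochromatic for the induced coloring, then $e$, viewed as a map into the copy of $\up e(0)$, is monochromatic for the original one.
\end{proof}

\end{document}
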